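\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tm}{T_{\max}}

\title{Surfing beyond the harmonic approximation:\\
Rejuvenation and memory of interacting spin waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Temperature changes along a line of critical points produce rejuvenation, memory and Kovacs effects when spin waves are treated as independent. We prove that these effects survive the interactions between spin waves. For any smooth uniformly convex coupling with bounded derivatives of order two and higher, and any temperature protocol of bounded variation, we obtain the two-time spin correlation and response on the square lattice, up to power-law corrections. The interactions enter only through a renormalized stiffness and an amplitude which forgets the thermal history. The results carry over to the 2D XY model with its cosine coupling, at low temperature and for times exponentially large in $1/T$.
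\end{abstract}

\noindent{\it La mer, la mer, toujours recommenc\'ee}\quad Paul Val\'ery, {\it Le Cimeti\`ere marin}.

\medskip

A glass which has aged at one temperature starts relaxing afresh when it is cooled further. On reheating, it nevertheless resumes its earlier evolution~\cite{dip}. Together with the overshoot found by Kovacs~\cite{kovacs}, these rejuvenation and memory effects are among the most demanding tests for theories of ageing. In spin glasses they are often related to temperature chaos~\cite{janus}.

Berthier and Holdsworth~\cite{BH} showed that a line of critical points can produce all three effects without disorder. They used the harmonic approximation to the 2D XY model, whose ageing had been solved in Refs.~\cite{CKP,RB,BHS} and has been compared with simulations~\cite{BHS,AK}. In this approximation the stiffness $\rho(T)$ is an input, and each Fourier mode evolves independently. The scales which store the memory are therefore protected by construction from those which rejuvenate. Any anharmonicity couples them.

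Rigorous work on interacting spin waves addresses other questions. For convex couplings at fixed temperature, one knows the hydrodynamic limit~\cite{FS,AD}, the Gaussian limit of smeared equilibrium fields~\cite{NS,GOS}, and finer properties of the static angles~\cite{CS,CF,Wu}. Ageing of interacting diffusions and interfaces is studied in Refs.~\cite{DD,DMO}. Sharp static spin correlations were recently obtained for the low-temperature Villain model~\cite{PW}. To our knowledge, no such result was available for two-time spin correlations, even at constant temperature. A Gaussian limit for smeared fields does not suffice, because the correlation of a single spin involves all scales and tends to zero.

In this paper we obtain this correlation, and the associated response, for general temperature protocols. We state the result, prove it in three stages, and transfer it to the cosine model. The three glassy effects are then deduced from it.

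\section{Ageing of interacting spin waves}

Spins $\phi_x=(\cos\theta_x,\sin\theta_x)$, $x\in\mathbb Z^2$, have the energy $\sum_{\av{xy}}V(\theta_x-\theta_y)$ and obey
\begin{equation}
d\theta_x=\sum_{y\sim x}V'(\theta_y-\theta_x)\,dt+\sqrt{2T(t)}\,dB_x ,
\label{langevin}
\end{equation}
where the $B_x$ are independent Brownian motions. The coupling $V$ is even and smooth, $V''$ lies between two positive constants, and each higher derivative is bounded. The anharmonicity need not be small. The drift is Lipschitz, so the solution exists and is unique in exponentially weighted $\ell^2$ spaces~\cite{FS}.

The system starts from $\theta=0$ at time $t_0$, and we set $T=0$ at earlier times. The protocol $T(t)$ has total variation at most $K$, so its supremum obeys $\Tm\le K$. This allows steps, cycles and ramps. All estimates are uniform in $t_0$, so an arbitrarily long equilibration at an initial temperature $T_i$ may be included. The law of $\theta$ has the symmetries of the lattice, and $\theta$ is an odd functional of $B$.

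We study the magnetization $m(t)=\av{\cos\theta_0(t)}$ and the autocorrelation $C(t,s)=\av{\phi_0(t)\cdot\phi_0(s)}$. We also study the response $R(t,s)$ of $\av{\phi_0(t)}$ to an impulse of magnetic field applied at the origin at time $s$, summed over the two components.

Given a stiffness $\rho(T)$, define
\[
\eta(T)=\frac{T}{2\pi\rho(T)},\qquad
\ell^2(s,t)=\int_s^t\rho(T(r))\,dr,\qquad
\bar P(t,x;s,y)=p_{\ell^2(s,t)}(x-y),
\]
where $p_v=e^{v\Delta}\delta_0$ is the lattice heat kernel. Harmonic theory replaces $\theta_0(t)$ by the Gaussian variable
\[
G(t)=\sum_y\int_{t_0}^t\sqrt{2T(r)}\,\bar P(t,0;r,y)\,dB_y(r).
\]
For $s\le t$, its covariance and the resulting spin correlation are
\begin{equation}
\Gamma(t,s)=\int_{t_0}^s2T(r)\,p_{\ell^2(r,t)+\ell^2(r,s)}(0)\,dr,\qquad
C_0(t,s)=e^{\Gamma(t,s)-\frac12\Gamma(t,t)-\frac12\Gamma(s,s)} .
\label{gamma}
\end{equation}
Let $A(t)=m(t)e^{\Gamma(t,t)/2}$ be the ratio of the true magnetization to the harmonic one. We write $u=2+t-s$.

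\medskip\noindent{\bf Theorem 1.} {\it There are an exponent $\nu>0$ and a continuous function $\rho(T)$, depending only on $V$, such that for every protocol and all $t>s\ge t_0$,
\begin{align}
\av{\theta_0(t)\theta_0(s)}&=\Gamma(t,s)+O(u^{-\nu}),\label{mainA}\\
C(t,s)&=\big[A(t)A(s)+O(u^{-\nu})\big]\,C_0(t,s),\label{mainC}\\
R(t,s)&=\big[A(t)A(s)+O(u^{-\nu})\big]\,C_0(t,s)\,p_{\ell^2(s,t)}(0).\label{mainR}
\end{align}
The stiffness lies between two positive constants, and $\rho(0)=V''(0)$. The amplitude $A(t)$ is bounded, and tends uniformly to $1$ as $\Tm\to0$. If the temperature equals $T$ throughout $[t-\tau,t]$, then
\begin{equation}
A(t)=A_T+O(\tau^{-\nu}),
\label{plateau}
\end{equation}
where $A_T$ depends only on $V$ and $T$. All implied constants depend only on $V$ and $K$.}

\medskip
Below, $\rho(T)$ is constructed as the diffusion constant of the linearized stationary dynamics. This constant is known to equal the curvature of the equilibrium free energy with respect to a uniform twist~\cite{AW,AD}, which justifies its name. We shall not need this identity.

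\section{Sensitivity to the thermal noise}

We regard $\theta$ as a function of the noise and control it through the linearized equation. This method goes back to the Helffer--Sj\"ostrand representation~\cite{NS,GOS}, and is used in the present form in Refs.~\cite{CF,AD}.

The letter $M$ denotes constants which may change from line to line. The symbol $\lesssim$ means an inequality up to a constant and a power of $\ln u$. We write $\|\cdot\|$ for the spatial $\ell^2$ norm, $(\cdot,\cdot)$ for its scalar product, and $\|F\|_p=\av{|F|^p}^{1/p}$.

Let $\partial_h$ be the derivative under the shift $dB\to dB+\varepsilon h\,dt$, and put $|h|^2=\int\|h(r)\|^2dr$. The gradient $D_rF$ is defined by $\partial_hF=\int(D_rF,h(r))\,dr$. We use three standard facts of Gaussian analysis.
\begin{itemize}
\item The Poincar\'e inequality: $\|F-\av{F\,|\,\text{noise in }I}\|_2^2\le\int_{r\notin I}\av{\|D_rF\|^2}\,dr$.
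\item Concentration: if $F$ is real and $\lambda$-Lipschitz for the norm $|h|$, then $|F-\av F|>v$ has probability at most $2e^{-v^2/2\lambda^2}$.
\item The Clark--Ocone formula: $F-\av F=\int(\av{D_rF\,|\,\text{noise before }r},dB(r))$.
\end{itemize}

The variation $\xi=\partial_h\theta$ solves
\[
\partial_t\xi=\nabla\cdot(a\nabla\xi)+\sqrt{2T}\,h,\qquad a=V''(\nabla\theta).
\]
Repeated differentiation is allowed, since the change in $\theta$ under a shift solves a smooth ordinary differential equation in $\ell^\infty$. Let $P(t,x;r,y)$ be the propagator of $\partial_t-\nabla\cdot a\nabla$. Then
\begin{equation}
D_r\theta_x(t)=\sqrt{2T(r)}\,P(t,x;r,\cdot),\qquad
R(t,s)=\av{\cos[\theta_0(t)-\theta_0(s)]\,P(t,0;s,0)}.
\label{deriv}
\end{equation}
The second identity holds because a field $\mathbf b$ exerts the torque $\mathbf b\cdot\phi_0^\perp$, while $\delta\phi_0=\phi_0^\perp\delta\theta_0$.

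The kernel $P$ is nonnegative and sums to one in each space variable. It obeys the Nash--Aronson bound and Nash's continuity estimate, which hold for any time-dependent $a$ lying between two positive constants (Appendix B of Ref.~\cite{GOS}). For $v=t-r>0$, $t'\ge t$ and $d=|x-x'|+\sqrt{t'-t}$, they read
\begin{gather}
P(t,x;r,y)\le\frac{M}{1+v}\exp\Big(-\frac{|x-y|}{M\sqrt{1+v}}\Big),\label{N1}\\
\sum_y|P(t,x;r,y)-P(t',x';r,y)|\le M(d/\sqrt v)^\beta .\label{N2}
\end{gather}
Here $M$ and $\beta\in(0,1)$ depend only on the bounds on $a$. Splitting the propagation at time $r+v/2$ gives, for the difference $\delta P$ appearing in (\ref{N2}),
\begin{equation}
\sup_y|\delta P|\le\frac{M(d/\sqrt v)^\beta}{1+v},\qquad
\|\delta P\|^2\le\frac{M(d^2/v)^\beta}{1+v}.
\label{N3}
\end{equation}
By time reversal, the same estimates hold in the variables $(r,y)$. We integrate (\ref{N3}) over $v>d^2$ and use (\ref{N1}) at shorter lags. This gives
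\begin{equation}
|\partial_h\theta_x(t)-\partial_h\theta_{x'}(t')|^2\le M\Tm\ln(2+d)\,|h|^2 .
\label{osc}
\end{equation}
By the Poincar\'e inequality, $\|\theta_x(t)-\theta_{x'}(t')\|_2^2\le M\Tm\ln(2+d)$.

\paragraph{Changing the history.}
Let $\theta'$ have the same noise as $\theta$, but be restarted from zero at time $r_0$. Then $\theta-\theta'$ solves a linear equation of the same type, with an averaged $V''$ as coefficient and $\theta(r_0)$ as initial value. An increment of $\theta-\theta'$ thus has the form $\sum_y\delta P(y)[\theta_y(r_0)-\theta_x(r_0)]$. Its square is at most
\[
\sum_y|\delta P(y)|\ \times\ \sum_y|\delta P(y)|\,[\theta_y(r_0)-\theta_x(r_0)]^2 .
\]
We bound the first factor by (\ref{N2}), and the second by (\ref{N1}) and (\ref{osc}). For $N\ge2$, $t,t'\in[r_0+N,r_0+2N]$ and $|x-x'|\le1$, we get
\begin{equation}
\|(\theta-\theta')_x(t)-(\theta-\theta')_{x'}(t')\|_2\le M(d^2/N)^{\beta/4}\ln N .
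\label{restart}
\end{equation}
Next, let $\theta'$ and $\theta''$ start from zero at $r_0$ with the same $B$ and with protocols $T'$ and $T''$. In It\^o's formula for $\av{(\theta'_0-\theta''_0)^2}$, the drift term is nonpositive, by translation invariance and convexity. Hence
\begin{equation}
\|\theta'_x(t)-\theta''_x(t)\|_2^2\le2\int_{r_0}^t|T'(r)-T''(r)|\,dr .
\label{temp}
\end{equation}

\paragraph{Response to a current.}
Work in a time window of length at most $2u$. For a field $J$ on bonds, set
\[
[J]^2=\sup\ b^{-2}\int_I\sum_{Q}|J|^2\,dr .
\]
The supremum is over boxes $Q$ of side $b\in[1,4u]$ and subintervals $I$ of length at most $b^2$. This is a lattice version of the Koch--Tataru norm~\cite{KT}.

Suppose that $\partial_tz=\nabla\cdot(a\nabla z+J)+f$. Multiplying by $z-\text{const}$ times the square of a spatial cutoff gives the usual local energy inequality,
\begin{equation}
b^{-2}\int_I\sum_Q|\nabla z|^2\le M\Big[\big(\mathop{\rm osc}_{I\times3Q}z\big)^2+[J]^2+\int_I\|f\|^2\Big].
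\label{cacc}
\end{equation}
Together with (\ref{osc}), it shows that $[\nabla\partial_h\theta]\lesssim|h|$ for every $h$, including shifts which act before the window.

{\it If $f=0$ and $z$ vanishes at the start of the window, then}
\begin{equation}
\sup|z|+[\nabla z]\lesssim[J].
\label{current}
\end{equation}
Indeed, $z(t,x)=-\int(\nabla P(t,x;r,\cdot),J(r))\,dr$. For $b=2,4,8,\dots$ take the lags $t-r\in[b^2/4,b^2]$, and for $b=1$ take the lags in $[0,1]$. Tile the plane with boxes of side $b$. In a box at distance $nb$ from $x$, Eqs.~(\ref{N1}) and (\ref{cacc}) give $\int\sum|\nabla P|^2\le Mb^{-2}e^{-n/M}$. By the Cauchy--Schwarz inequality, this box contributes at most $Me^{-n/M}[J]$. Summing over the boxes and the $O(\ln u)$ values of $b$ bounds $\sup|z|$. Equation (\ref{cacc}) then bounds $[\nabla z]$.

\section{The renormalized propagator}

We now construct $\rho(T)$ and show that, for some $\alpha\in(0,\beta/4)$ depending only on $V$,
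\begin{equation}
\av{\|(P-\bar P)(t,0;s,\cdot)\|^2}\le Mu^{-1-2\alpha},\qquad
\|(P-\bar P)(t,0;s,0)\|_2\le Mu^{-1-\alpha}.
\label{hom}
\end{equation}
It is enough to consider large $u$. The argument has four steps.

(i) {\it Plane waves are self-averaging.} For $k\in[-\pi,\pi]^2$, let
\[
w(r,x)=\sum_yP(r,x;s,y)e^{ik\cdot y},\qquad \hat p(s,t)=\av{w(t,0)}.
\]
If $r-s\ge|k|^{-2}$, Eq.~(\ref{N2}) gives $|\nabla w|\le M|k|^\beta$. Otherwise we subtract $e^{ik\cdot x}$ from the initial value and find
\[
|\nabla w|\le|k|\Big(\sum_y|\nabla_xP|\Big)^{1/2}\Big(\sum_y|\nabla_xP|\,|y-x|^2\Big)^{1/2}
\le M|k|(1+r-s)^{1/2-\beta/4}.
\]
In both cases $|\nabla w|\le M|k|^{\beta/2}$. Now $\partial_hw$ is driven by the current $J=V'''\,\nabla\partial_h\theta\,\nabla w$. By (\ref{current}), $|\partial_hw|\lesssim|k|^{\beta/2}|h|$, and therefore
\begin{equation}
\|w(t,0)-\hat p(s,t)\|_2\lesssim|k|^{\beta/2}.
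\label{selfav}
\end{equation}
In the identity $w(t,0)=\sum_xP(t,0;r,x)w(r,x)$, we replace $w(r,x)$ by its mean $e^{ik\cdot x}\hat p(s,r)$. The error is controlled by (\ref{selfav}) and the deterministic bound (\ref{N1}). Thus, for $s<r<t$,
\begin{equation}
|\hat p(s,t)-\hat p(s,r)\hat p(r,t)|\lesssim|k|^{\beta/2}.
\label{mult}
\end{equation}

(ii) {\it The mean square displacement is nearly additive.} Put $S(s,t)=\frac14\sum_y|y|^2\av{P(t,0;s,y)}$. By lattice symmetry and (\ref{N1}),
\begin{equation}
\hat p(s,t)=1-S(s,t)|k|^2+O(|k|^4u^2).
\label{taylor}
\end{equation}
We insert this in (\ref{mult}) and choose $|k|^2=u^{-1-\beta/8}$. With $\gamma=\beta/10$, the result is
\[
|S(s,t)-S(s,r)-S(r,t)|\le Mu^{1-\gamma}.
\]
If $[s,t]$ consists of $n$ blocks of duration $\tau\ge1$, we split it repeatedly into two nearly equal groups of blocks. The errors form a geometric series, so
\begin{equation}
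\Big|S(s,t)-\sum_{\rm blocks}S\Big|\le Mn\tau^{1-\gamma}.
\label{add}
\end{equation}

(iii) {\it Its growth rate depends only on the current temperature.} Consider two coefficient fields $a,a'$ on one block. Duhamel's formula with initial value $|y|^2$, together with (\ref{N1}), gives
\begin{equation}
|S-S'|\le M\tau^2\sup\av{|a-a'|},
\label{duhamel}
\end{equation}
the supremum being over bonds and times in the block.

Suppose first that a constant temperature $T$ is switched on a time $N$ before the block. By (\ref{restart}) and (\ref{duhamel}), $S$ has a limit $S_T(\tau)$ as $N\to\infty$, and this limit inherits the estimates of step (ii). Cut a long duration $v$ into blocks and a remainder. We see that all limit points of $S_T(v)/v$ as $v\to\infty$ lie within $M\tau^{-\gamma}$ of $S_T(\tau)/\tau$. Since $\tau$ is arbitrary, the limit exists:
\begin{equation}
\rho(T)=\lim_{v\to\infty}\frac{S_T(v)}v,\qquad |S_T(\tau)-\rho(T)\tau|\le M\tau^{1-\gamma}.
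\label{rho}
\end{equation}
The exponential in (\ref{N1}) bounds $\rho$ from above, and the prefactor bounds it from below. Equations (\ref{restart}), (\ref{temp}) and (\ref{duhamel}) make $S_T(\tau)$ continuous in $T$, so $\rho$ is continuous as well. At $T=0$ we have $\theta=0$, and hence $\rho(0)=V''(0)$.

For a general protocol, let $\omega$ be the oscillation of the temperature over a block and the time $N\ge\tau$ preceding it. Let $T$ be any value taken in the block. We restart the dynamics at the beginning of this period, and then replace the protocol by the constant $T$. The same three equations give
\[
|S-S_T(\tau)|\le M\tau^2\big(N^{-\beta/4}\ln N+\sqrt{N\omega}\big).
\]
Choose $N=u^{1/4}$ and $\tau$ of order $u^{\beta/64}$. Bounded variation gives $\sum_{\rm blocks}\omega\le MN$, and hence $\sum_{\rm blocks}\sqrt{N\omega}\le Mu^{3/4}$. We average over $T=T(r)$ within each block and use (\ref{add}) and (\ref{rho}). This yields
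\begin{equation}
S(s,t)=\ell^2(s,t)+O(u^{1-\mu}),\qquad\mu=\beta\gamma/64 .
\label{clock}
\end{equation}

(iv) {\it The kernel is Gaussian.} Let $k_0^2=u^{-1+\mu/4}$, and cut $[s,t]$ into $n=\lceil u^\mu\rceil$ equal pieces. Factorize $\hat p$ by (\ref{mult}), and apply (\ref{taylor}) and (\ref{clock}) to each piece. All factors have modulus at most one. For $|k|\le k_0$, the function $\hat p$ therefore differs from the Fourier transform of $\bar P$ by at most
\[
M\big[n|k|^{\beta/2}(\ln u)^M+n|k|^2(u/n)^{1-\mu}+|k|^4u^2/n\big]\le Mu^{-\mu/2}.
\]
By (\ref{selfav}) and Parseval's identity, these wavevectors contribute at most $Mu^{-1-3\mu/4}$ to $\av{\|P-\bar P\|^2}$.

For $|k|>k_0$ we use (\ref{N3}) in the variable $y$. For every lattice vector $j$,
\[
\int|w(t,0)|^2\,|e^{ik\cdot j}-1|^2\,d^2k\le Mu^{-1}(|j|/\sqrt u)^\beta .
\]
When $j$ is averaged over a box of side $M/k_0$, the factor $|e^{ik\cdot j}-1|^2$ becomes at least one for $|k|>k_0$. These wavevectors thus carry a weight at most $Mu^{-1-\beta\mu/8}$, and the same holds for $\bar P$. This proves the first bound in (\ref{hom}) with the exponent $\alpha'=\beta\mu/16$.

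Finally, compare $(P-\bar P)(t,0;s,0)$ with its average over $y$ in a box of side $u^{(1-\alpha')/2}$. The average has $L^2$ norm at most $Mu^{-1-\alpha'/2}$. By (\ref{N3}), the difference is at most $Mu^{-1-\alpha'\beta/2}$. Both bounds in (\ref{hom}) follow, with $\alpha=\alpha'\beta/2$.

\section{From angles to spins}

The Clark--Ocone formula, with (\ref{deriv}), (\ref{N1}) and (\ref{hom}), bounds the error in (\ref{mainA}) by
\[
M\int_0^\infty\big[(u+v)^{-\frac12-\alpha}(1+v)^{-\frac12}+(u+v)^{-\frac12}(1+v)^{-\frac12-\alpha}\big]dv\le Mu^{-\alpha}.
\]

To treat the spins, write $\theta_0(t)=G(t)+Y(t)$. Let $Z^U(t)=G^U(t)+Y^U(t)$ be the corresponding conditional averages given the noise in $[t-U,t]$. Since $D_rY=\sqrt{2T}(P-\bar P)$, the Poincar\'e inequality gives
\begin{equation}
\|Y(t)-Y^U(t)\|_2\le M\sqrt{\Tm}\,(1+U)^{-\alpha}.
\label{local}
\end{equation}
The anharmonic correction thus depends mainly on recent noise. However, $C_0$ itself decays as a power of $u$, which may be much faster than $u^{-\alpha}$. We must show that the errors share this decay.

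\paragraph{Slow functionals.}
For $1\le W\le\sqrt u$, call $h$ {\it admissible} if it vanishes outside $[t-2u,t]$, $|h|\le1$, and $\|h(r)\|^2\le1/W$ for all $r$. Call $F$ {\it slow} if, for each $n\ge1$ and $p<\infty$,
\[
\|\partial_h^nF\|_p\lesssim W^{-\alpha n/2},
\]
uniformly in $W$ and in admissible $h$. The implied constants may depend on $n$ and $p$.

By Leibniz's rule and H\"older's inequality, sums of slow functionals and products of bounded slow functionals are slow. So is $e^{iF}$ for real slow $F$. Conditioning on the noise in an interval $I$ also preserves slowness, because $h\mathbf 1_I$ is again admissible.

{\it The functionals $Y(t')$, for $t'\le t$, and $P(t,0;s,0)$ are slow.} To prove this, put $\xi_n=\partial_h^n\theta$ and $\delta=W^{-\beta/4}$. By (\ref{N1}) and (\ref{N3}), at any time $t'$,
\[
|\nabla\xi_1|\le M\int_0^\infty(1+v)^{-\frac12-\frac\beta2}\|h(t'-v)\|\,dv\le M\delta .
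\]
Here we used $\|h\|\le W^{-1/2}$ for $v<\sqrt W$, and the Cauchy--Schwarz inequality beyond. We also know that $[\nabla\xi_1]\lesssim1$.

For $n\ge2$, the variation $\xi_n$ is driven by a sum of currents
\[
V^{(j+1)}(\nabla\theta)\,\nabla\xi_{n_1}\cdots\nabla\xi_{n_j},\qquad j\ge2,\quad n_1+\dots+n_j=n .
\]
Equation (\ref{current}) then gives, by induction,
\begin{equation}
\sup|\xi_n|+[\nabla\xi_n]\lesssim\delta^{n/2}\qquad(n\ge2).
\label{higher}
\end{equation}
Indeed, if some $n_i\ge2$, we estimate that factor in the norm $[\,\cdot\,]$ and the others by their suprema. If all $n_i=1$, the current has norm $\lesssim\delta^{n-1}\le\delta^{n/2}$. Since $G$ is linear in the noise, Eq.~(\ref{higher}) controls $\partial_h^nY$ for $n\ge2$.

For $n=1$, Eq.~(\ref{hom}) and the same splitting at $v=\sqrt W$ give $|\av{\partial_hY}|\le MW^{-\alpha/2}$. For an arbitrary direction $h'$, the variation $\partial_{h'}\partial_h\theta$ is driven by $V'''\,\nabla\partial_{h'}\theta\,\nabla\xi_1$. It is therefore $\lesssim\delta|h'|$. Concentration now bounds all moments of $\partial_hY$ as required.

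Finally, $w=P(\cdot,\cdot\,;s,0)$ satisfies $|w|\le1$, and hence $[\nabla w]\le M$. Its variation $\partial_h^nw$ is driven by the currents $\partial_h^ja\,\nabla\partial_h^{n-j}w$ with $j\ge1$. The bounds above give $\sup|\partial_h^ja|\lesssim\delta^{j/2}$. A second induction yields $\sup|\partial_h^nw|+[\nabla\partial_h^nw]\lesssim\delta^{n/2}$, which completes the proof.

\paragraph{Errors inherit the Gaussian decay.}
{\it Let $X=G(t)-G(s)$, or let $X=G^U(t)$ with $u=2+U$. For slow $F$ and any $\varepsilon>0$,}
\begin{equation}
|\av{e^{iX}F}|\le M_\varepsilon\,e^{-\av{X^2}/2}\big(u^\varepsilon\|F\|_2+u^{-2}\big).
\label{gain}
\end{equation}
We may assume that $u$ is large. Let $X'$ be the part of $X$ due to the noise in $[s-u,s-W]\cup[s,t-W]$ in the first case, and in $[t-U,t-W]$ in the second. The bounds (\ref{N1}) and (\ref{N3}) for $\bar P$ give
\[
\sigma^2:=\av{X'^2}\le M\ln u,\qquad\av{(X-X')^2}\le M\ln(2+W).
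\]
We take for $W$ a positive power of $u$, small enough that $e^{-\sigma^2/2}\le Mu^{\varepsilon/2}e^{-\av{X^2}/2}$. If $\sigma<1$, the trivial bound $|\av{e^{iX}F}|\le\|F\|_2$ suffices.

Otherwise $X'=\sigma\zeta$, where $\zeta=\int(h,dB)$ is a standard Gaussian variable and $h$ is admissible up to a constant factor. The phase $X-X'$ does not depend on $\zeta$. Expand $e^{i(X-X')}F$ in Hermite polynomials ${\rm He}_j(\zeta)$, at fixed values of the remaining noise. We have $\av{e^{i\sigma\zeta}{\rm He}_j(\zeta)}=(i\sigma)^je^{-\sigma^2/2}$, and the part of the expansion with $j\ge n$ has $L^2$ norm at most $\|\partial_h^nF\|_2$. Hence
\[
|\av{e^{iX}F}|\le n\sigma^ne^{-\sigma^2/2}\|F\|_2+\|\partial_h^nF\|_2 .
\]
For a large enough fixed $n$, the last term is smaller than any prescribed inverse power of $u$. This proves (\ref{gain}).

\paragraph{The amplitude.}
Define $A^U(t)=e^{\av{(G^U)^2}/2}\av{e^{iZ^U}}$. It is real by symmetry, and equals $A(t)$ once $U\ge t-t_0$. Let $1\le U\le U'\le2U$. Since $G^{U'}-G^U$ is independent of $Z^U$,
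\[
A^{U'}-A^U=e^{\av{(G^{U'})^2}/2}\,\big\langle e^{iG^{U'}}\big(e^{iY^{U'}}-e^{iY^U}\big)\big\rangle=O(U^{-\alpha/2}),
\]
by (\ref{local}) and (\ref{gain}). Summing over dyadic scales gives
\begin{equation}
|A(t)-A^U(t)|\le MU^{-\alpha/2}.
\label{ampl}
\end{equation}
Taking $U=1$ shows that $A$ is bounded. At fixed $U$ we have $A^U\to1$ as $\Tm\to0$, so $A\to1$ uniformly.

Suppose now that the temperature equals $T$ on $[t-\tau,t]$, with $\tau\ge4$. Let primes refer to the dynamics restarted at $t-\tau$, and take $U=\sqrt\tau$. The variable $(\theta-\theta')_0(t-U)$ is centred and independent of the noise in $[t-U,t]$. Equation (\ref{restart}) therefore gives
\begin{equation}
\|Z^U-Z'^U\|_2\le M\tau^{-\beta/8}\ln\tau .
\label{ZZ}
\end{equation}
The two systems have the same $G^U$. Applying (\ref{gain}) to $F=e^{iY^U}-e^{iY'^U}$ and using (\ref{ampl}), we find $|A(t)-A'(t)|\le M\tau^{-\alpha/4}$. Now $A'(t)$ depends only on $T$ and $\tau$. The same estimate, applied to constant protocols of greater age, shows that it converges as $\tau\to\infty$. This proves (\ref{plateau}).

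\paragraph{Two times.}
Let $t-s\ge4$, $U=\sqrt{t-s}$ and $X=G(t)-G(s)$. Let $g$ be the part of $G(t)$ due to the noise in $[s-U,s]$. It is linear in the noise and $\|g\|_2\le Mu^{-1/4}$, so it is slow. Hence
\[
F=e^{i[Y(t)-Y(s)]}-e^{i[Y^U(t)-Y^U(s)-g]}
\]
is slow, and $\|F\|_2\le Mu^{-\alpha/2}$. By (\ref{gain}),
\[
C(t,s)=\big\langle e^{i[X-g+Y^U(t)-Y^U(s)]}\big\rangle+O(u^{-\alpha/4})\,C_0(t,s).
\]
The phase is a sum of three independent terms: $Z^U(t)$, $-Z^U(s)$, and the part of $X$ due to the noise outside both windows. The average thus equals
\[
A^U(t)\,A^U(s)\,e^{-\av{(X-g)^2}/2}.
\]
Since $|\av{(X-g)^2}-\av{X^2}|\lesssim u^{-1/4}$, Eq.~(\ref{ampl}) gives (\ref{mainC}).

For the response, apply (\ref{gain}) to $F=e^{i[Y(t)-Y(s)]}(P-\bar P)(t,0;s,0)$. By (\ref{deriv}) and (\ref{hom}),
\[
R(t,s)-p_{\ell^2(s,t)}(0)\,C(t,s)=O(u^{-1-\alpha/2})\,C_0(t,s).
\]
As $p_{\ell^2(s,t)}(0)\ge1/(Mu)$, Eq.~(\ref{mainR}) follows. For $t-s<4$, both formulas follow from boundedness. Theorem 1 is proved, with $\nu=\alpha/4$.

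\section{The cosine model}

The XY model has the coupling $1-\cos\theta$, which is not convex and allows vortices. Fix a coupling $V$ as in Theorem 1 which equals $1-\cos\theta$ for $|\theta|\le1$. Both models are started from $\theta=0$.

\medskip\noindent{\bf Theorem 2.} {\it There is $c>0$ such that, for small $\Tm$ and $t-t_0\le e^{c/\Tm}$, the correlations $C(t,s)$ of the two models differ by $O(e^{-2c/\Tm})$. Their responses $\int R(t,s)f(s)\,ds$ to a field profile $f$ differ by $O(e^{-2c/\Tm})\,(\int f^2/T\,ds)^{1/2}$.}

\medskip
To prove this, drive both models with the same noise. In the convex model, consider the supremum of $|\nabla\theta|$ on one bond during a unit time. By (\ref{osc}), it is $M\sqrt{\Tm}$-Lipschitz in the noise. Its mean is at most $M\sqrt{\Tm}$, as one sees by integrating (\ref{langevin}) and using the variance bound following (\ref{osc}). It therefore exceeds $1$ with probability at most $e^{-8c/\Tm}$, for some $c>0$.

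Put $N=\lceil60e^{c/\Tm}\rceil$. Outside an event of probability $Me^{-5c/\Tm}$, all bonds touching the box $|x|_\infty\le N$ satisfy $|\nabla\theta|\le1$ up to time $t$. The convex solution then obeys the XY equation in this box. The difference $z$ between the two solutions satisfies there
\[
|\partial_tz_x|\le8\min\Big(1,\ \max_{|y-x|\le1}|z_y|\Big).
\]
Iterating inwards from the boundary gives, at the origin and its neighbours,
\[
|z_x|\le[8(t-t_0)]^N/N!\le e^{-N}.
\]
The spins of the two models at these sites thus differ by $O(e^{-2c/\Tm})$ in $L^2$. This proves the first statement.

In either model, Girsanov's formula gives
\[
\int R(t,s)f(s)\,ds=\Big\langle\phi_0(t)\cdot\int_{t_0}^t\frac{f(s)}{\sqrt{2T(s)}}\,\phi_0^\perp(s)\,dB_0(s)\Big\rangle .
\]
The second statement follows from the Cauchy--Schwarz inequality and It\^o's isometry.

In this time window $C_0$ stays bounded below, and ageing effects are of order $\Tm$. The errors in Theorems 1 and 2 are smaller than these effects once $u,\tau\gg\Tm^{-1/\nu}$. When $u$ and $\tau$ are exponentially large in $1/\Tm$, the errors are smaller than every power of the temperature.

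\section{Rejuvenation and memory effects}

Consider a fixed number of temperature steps at times $t_0<\dots<t_n$. Let $\Delta_j$ be the jump of $\eta$ at $t_j$, and let $T$ and $\eta$ be the final values. For $t>s>t_n$, put
\[
\lambda_j=\ell^2(t_j,t),\qquad\lambda_j'=\ell^2(t_j,s),\qquad\tau=\min(t-s,\,s-t_n).
\]
We change variables in (\ref{gamma}) to $z=\ell^2(r,t)+\ell^2(r,s)$, so that $2T\,dr=-2\pi\eta\,dz$. This gives
\begin{equation}
\Gamma(t,s)=\sum_j\Delta_j\big[\Lambda(\lambda_j+\lambda_j')-\Lambda(\lambda_j-\lambda_j')\big],
\label{steps}
\end{equation}
where $\Lambda(z)=2\pi\int_0^zp_v(0)\,dv=\frac12\ln z+c_0+O(1/z)$ and $c_0$ is a lattice constant. For $\tau\ge1$, Theorem 1 becomes
\begin{equation}
C(t,s)=\frac{A_T^2e^{-\eta c_0}+O(\tau^{-\nu})}{\ell(s,t)^{\eta}}\
\prod_{j}\Bigg(\frac{\lambda_j+\lambda_j'}{2\sqrt{\lambda_j\lambda_j'}}\Bigg)^{\Delta_j/2}.
\label{product}
\end{equation}
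The response is given by the same expression divided by $4\pi\ell^2(s,t)$.

{\it Although the dynamics is nonlinear, each temperature step contributes a separate factor.} This is a superposition rule of the type postulated for structural glasses~\cite{nara}, with $\ell^2$ as the material time. In the rest of this section we assume $A_T\neq0$, which holds at low temperature.

To see rejuvenation, let the system equilibrate at $T_1$ by sending $t_0\to-\infty$. The factor $j=0$ then tends to one. We write $\eta_k=\eta(T_k)$. A step to $T_2$ at time zero multiplies the equilibrium power law at $T_2$ by
\[
\Big(\frac{t+s}{2\sqrt{ts}}\Big)^{(\eta_2-\eta_1)/2}.
\]
Ageing with $t/s$ scaling thus restarts whenever $\eta_1\ne\eta_2$, however long the first stage lasted. Since $\eta(T)\sim T/[2\pi V''(0)]$, this condition holds at low temperature for any fixed ratio $T_2/T_1\neq1$.

To see memory, start from equilibrium at $T_i$. Step to $T_1$ at time $t_1$, to $T_2$ at $t_2$, and back to $T_1$ at $t_3$. The two stages have material durations $L_1=\ell^2(t_1,t_2)$ and $L_2=\ell^2(t_2,t_3)$. With $\lambda=\lambda_3$ and $\lambda'=\lambda'_3$, define
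\[
\psi(v)=\ln\frac{\lambda+\lambda'+2v}{2\sqrt{(\lambda+v)(\lambda'+v)}} .
\]
The logarithm of the product in (\ref{product}) is then
\begin{equation}
\tfrac12(\eta_1-\eta_i)\,\psi(L_1+L_2)+\tfrac12(\eta_2-\eta_1)\,[\psi(L_2)-\psi(0)].
\label{cycle}
\end{equation}
Let $C_{\rm ref}$ refer to the experiment from which the stage at $T_2$ has been cut out, with later times shifted accordingly. It corresponds to $L_2=0$, and by (\ref{plateau}) it has the same amplitude. Moreover,
\[
0\le-\psi'(v)=\frac{(\lambda-\lambda')^2}{2(\lambda+v)(\lambda'+v)(\lambda+\lambda'+2v)}\le\frac1{2\lambda'} .
\]
For large $\tau$, we conclude that
\begin{equation}
\Big|\ln\frac{C}{C_{\rm ref}}\Big|\le\big(|\eta_1-\eta_i|+|\eta_2-\eta_1|\big)\frac{L_2}{4\,\ell^2(t_3,s)}+O(\tau^{-\nu}).
\label{memory}
\end{equation}
The same bound holds for $R$. Two regimes follow.

(i) $L_2\ll L_1$. The cycle is forgotten after a material time of order $L_2$. The first term of (\ref{cycle}), which records the age $L_1$, remains. The memory is thus recovered, for either sign of $T_2-T_1$.

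(ii) $L_2\gg L_1$. At the scales $\lambda,\lambda'\sim L_1$, where the first stage would have been visible, only $\psi(0)$ survives in (\ref{cycle}). The system behaves as if it had been equilibrated at $T_2$, and the memory is erased.

\section{Kovacs effect}

As a one-time observable we take the virial per site,
\[
e(t)=\tfrac12\sum_{j=1,2}\av{\nabla_j\theta\,V'(\nabla_j\theta)} .
\]
For a harmonic coupling, this is the energy density followed in Ref.~\cite{BH}. For any $V$, its equilibrium value is $T/2$ by equipartition. It\^o's formula and translation invariance give the exact relation
\begin{equation}
e(t)-\tfrac12T(t)=-\tfrac14\,\partial_t\av{\theta_0(t)^2}.
\label{virial}
\end{equation}

Since $Z^U$ and $\theta_0-Z^U$ are orthogonal,
\[
\av{\theta_0(t)^2}-\Gamma(t,t)=\av{(Z^U)^2}-\av{(G^U)^2}+2\av{(G-G^U)Y}+\|Y-Y^U\|_2^2 .
\]
Gaussian integration by parts and (\ref{hom}) give
\[
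\av{(G-G^U)Y}=\int_{r<t-U}2T\,(\bar P,\av{P-\bar P})\,dr=O(U^{-\alpha}),
\]
and the last term is bounded by (\ref{local}). Suppose that the temperature has been constant for a time $\tau$, and take $U=\sqrt\tau$. By (\ref{ZZ}), the first two terms depend only on $T$ and $\tau$, up to $O(\tau^{-\nu})$.

We apply this at two times $t'>t>t_n$, with the same $\tau=t-t_n\ge4$. Equations (\ref{steps}) and (\ref{virial}) then give
\begin{equation}
\int_t^{t'}\Big[e(r)-\frac T2\Big]dr=-\frac18\sum_j\Delta_j\ln\frac{\ell^2(t_j,t')}{\ell^2(t_j,t)}+O(\tau^{-\nu}).
\label{kov}
\end{equation}
For the cosine model we take $\nabla\theta\in[-\pi,\pi]$ in the definition of $e$. The coupling used for Theorem 2 shows that (\ref{kov}) holds in its time window, with an additional error $O(e^{-c/\Tm})$.

Consider now equilibrium at $T_i$, a stage of material duration $L_1\gg1$ at $T_1$, and a final step to $T_2$ at time $t_2$, with $\eta_i>\eta_2>\eta_1$. Put $\lambda=\ell^2(t_2,t)$. After averaging over any window in which $\lambda$ grows by a fixed factor, Eq.~(\ref{kov}) reads
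\[
e(t)-\frac{T_2}2\simeq\frac{\rho(T_2)}8\Big(\frac{\eta_i-\eta_1}{\lambda+L_1}-\frac{\eta_2-\eta_1}{\lambda}\Big).
\]
The observable reaches its equilibrium value at $\lambda=L_1(\eta_2-\eta_1)/(\eta_i-\eta_2)$, overshoots it, and returns from above. The limiting curve has a single maximum, whose position and height are
\[
\lambda=\frac{L_1\sqrt{\eta_2-\eta_1}}{\sqrt{\eta_i-\eta_1}-\sqrt{\eta_2-\eta_1}},\qquad
e-\frac{T_2}{2}=\frac{\rho(T_2)}{8L_1}\big(\sqrt{\eta_i-\eta_1}-\sqrt{\eta_2-\eta_1}\big)^2 .
\]

\section{Discussion}

The mechanism proposed by Berthier and Holdsworth does not rely on the independence of Fourier modes. Interactions of any strength, within the convex class considered here, renormalize the stiffness and the spin amplitude. On a temperature plateau, both lose track of the earlier history. To leading order, that history survives only in the product (\ref{product}). The energy is convex and free of disorder, so the landscape has a single valley. A temperature-dependent mobility, which would make $L_2$ small even for a long cold stage, amounts to a change of time variable. This leaves the total variation of the protocol unchanged, so the results apply to it too.

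Several limitations remain. The exponent $\nu$ comes from Nash's estimate and is presumably far from optimal. We have not excluded zeros of $A_T$ outside the low-temperature range. At such a point, Eq.~(\ref{product}) would give only an upper bound, while (\ref{mainA}) and (\ref{kov}) would be unaffected. The Kovacs law is established for the time-averaged virial, and not for the anharmonic energy.

Finally, for the cosine model we start from the ordered state and stop before vortices are likely to appear near the observed spin. At later times, bound pairs should renormalize the parameters further. We expect the form of (\ref{product}) to persist below the Kosterlitz--Thouless temperature, but a proof would require control of the vortex dynamics.

\end{document}
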